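\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\begin{document}

\title{Sturm's convexity theorem to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $q',\ldots,q^{(r)}$ are non-positive on an interval, then
the consecutive zeros in that interval of a solution of $y''+qy=0$ have
non-negative differences of orders $1,\ldots,r+1$. The case $r=1$ is Sturm's
convexity theorem. The higher monotonicity theory of Lorch, Szego, and Hartman
requires either hypotheses on a whole half-line or an explicit formula for a
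sum of squares of solutions. Our theorem requires neither. It has a converse,
it covers extrema, slopes, and areas, and it holds for the nonlinear
Emden--Fowler equations. We apply it to the classical orthogonal polynomials.
We also show that the monotonicity of the product of the extreme positive
Hermite zeros, conjectured by Gazeau, Josse-Michaux, and Monceau and proved by
Castillo, persists to all orders: the product differs from its limit by a
Stieltjes function of the degree.
\end{abstract}

\maketitle

\section{Introduction\label{intro}}

In 1836, Sturm \cite{Sturm} observed that the distances between consecutive
zeros of a solution of
\begin{align}\label{eq:linear}
y''+q(x)y=0
\end{align}
increase on any interval on which $q$ decreases. With the notation
$\Delta u_k=u_{k+1}-u_k$, the sign of the first derivative of $q$ determines
the sign of the second differences $\Delta^2x_k$ of the zeros. This convexity
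theorem remains a basic tool for studying the zeros of the classical orthogonal
polynomials; see \cite[Section~6.3]{Szego} and \cite{DGS,JT}.

In 1963, Lorch and Szego \cite{LS} found that, for Bessel functions of order
greater than $1/2$, the differences of every order have a regular sign pattern.
Their criterion asks for two independent solutions of \eqref{eq:linear} such
that the successive derivatives of $y_1^2+y_2^2$ have regular signs. There are
two standard sources of such a pair. One is an explicit integral of Nicholson
type, which is available only for particular equations. The other is a theorem
of Hartman \cite{Hartman}, which constructs the pair from infinity and needs
sign conditions on the derivatives of $q$ along a whole half-line. See
\cite{LMS,Vosmansky,Muldoon} for the resulting theory.

Sturm's theorem, in contrast, uses $q$ only between the zeros concerned. This
is why it applies to polynomials and to bound states, which have finitely many
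zeros. Our main result is that this local statement holds to every order. It
does not even depend on linearity, and we prove it for
\begin{align}\label{eq:EF}
y''+q(x)|y|^\gamma\sgn y=0,\quad \gamma>0.
\end{align}
Throughout, an inequality for the differences of a finite sequence is asserted
for all indices for which those differences are defined.

\begin{theorem}\label{thm:main}
Let $y$ be a real solution of \eqref{eq:EF} on $[x_0,x_n]$ whose zeros there
are $x_0<\cdots<x_n$, with $y'(x_n)\ne0$. Let $r\ge1$, and suppose that
$q\in C^r[x_0,x_n]$ and
\begin{align}\label{eq:hypothesis}
q^{(i)}(x)\le0,\quad x_0\le x\le x_n,\quad 1\le i\le r.
\end{align}
Then
\begin{align}\label{eq:conclusion}
\Delta^ix_k\ge0,\quad 1\le i\le r+1.
\end{align}
Moreover, let $p>-1$, and let $W\in C^r[x_0,x_n]$ be positive, with
$W^{(i)}\ge0$ for $1\le i\le r$. Then the three sequences
\begin{align}\label{eq:three}
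\log\max_{[x_k,x_{k+1}]}|y|,\qquad -\log|y'(x_k)|,\qquad
\int_{x_k}^{x_{k+1}}W|y|^p\,\mathrm dx
\end{align}
have non-negative differences of orders $1,\ldots,r$. If $q'<0$ on
$(x_0,x_n)$, all these differences, and those in \eqref{eq:conclusion}, are
positive.
\end{theorem}

For $r=1$ and $\gamma=1$, the assertions about \eqref{eq:three} are theorems of
Sonin and Makai type \cite{Makai}, and first-order results for nonlinear
equations are given in \cite{Bihari,Bartusek}. Replacing $x$ by $-x$ shows that
$(-1)^{i-1}q^{(i)}\ge0$ for $1\le i\le r$ implies
$(-1)^{i-1}\Delta^ix_k\ge0$ for $1\le i\le r+1$, provided that the zeros are
simple. On a half-line, with $\gamma=1$, this recovers the result on zeros
obtained from \cite{LS,Hartman}, including the Bessel case. To our knowledge,
Theorem~\ref{thm:main} is the first result of arbitrary order for a general
coefficient on a bounded interval, and the first for a nonlinear equation.

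Condition \eqref{eq:hypothesis} is unchanged when a constant is added to $q$.
Among conditions with that property, it cannot be weakened.

\begin{theorem}\label{thm:converse}
Let $I$ be an open interval, let $r\ge1$, and let $V\in C^r(I)$ be real. The
following statements are equivalent.
\begin{enumerate}
\item[(a)] $V^{(i)}\ge0$ on $I$ for $1\le i\le r$.
\item[(b)] For every real $E$, the consecutive zeros in $I$ of every
non-trivial real solution of $y''+(E-V)y=0$ satisfy \eqref{eq:conclusion}.
\end{enumerate}
\end{theorem}

We next turn to the classical polynomials. Let
$$
0<\lambda_{1,N}<\cdots<\lambda_{\lfloor N/2\rfloor,N},\qquad
0<x_{1,m}^{(\alpha)}<\cdots<x_{m,m}^{(\alpha)}
$$
denote the positive zeros of the Hermite polynomial $H_N$ and the zeros of the
Laguerre polynomial $L_m^{(\alpha)}$.

\begin{corollary}\label{cor:classical}
Let $\alpha,\beta>-1$. Each of the following sequences, arranged in increasing
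order, has positive differences of every order $i\ge1$:
\begin{enumerate}
\item[(i)] the non-negative zeros of $H_N$;
\item[(ii)] the zeros of $L_m^{(\alpha)}$ in $[2m+\alpha+1,\infty)$, and also
their logarithms;
\item[(iii)] the zeros $\theta\in[\pi/2,\pi)$ of the Jacobi polynomial
$P_m^{(\alpha,\beta)}(\cos\theta)$, provided that $|\beta|\ge|\alpha|\ge1/2$
and $|\beta|>1/2$.
\end{enumerate}
If $\alpha=\pm1/2$, the same holds for the full sequence
$(x_{k,m}^{(\alpha)})_{k=1}^m$. For every other $\alpha$, the full sequence has
a negative third or fourth difference for all sufficiently large $m$.
\end{corollary}

We do not claim (i) as new: it can be derived from the Lorch--Szego criterion
and Durand's Nicholson-type integral for Hermite functions \cite{Durand}; see
also \cite{Muldoon}. Durand gives similar integrals for Gegenbauer functions.
The proof given here uses no such formula, and it applies equally to the
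eigenfunctions of any even polynomial potential with non-negative coefficients.
Remark~\ref{rem:final} shows that, already for the quartic oscillator, the sum
of squares required by the classical criterion does not exist.

Higher monotonicity can also be sought in the degree. Gazeau, Josse-Michaux,
and Monceau \cite{GJM} were led by a finite-dimensional quantisation of the
phase plane to the case $j=1$ of the products
$$
\varpi_{j,N}=\lambda_{j,N}\,\lambda_{\lfloor N/2\rfloor+1-j,N},\quad N\ge2j,
$$
and conjectured that $\varpi_{1,N}<\varpi_{1,N+2}$. Castillo \cite{Castillo}
recently proved this, together with its analogue for symmetric pairs of
Laguerre zeros. For a single zero of a Hermite function, Elbert and Muldoon
\cite{EM} showed that the derivative with respect to the degree is completely
monotone. Such a result does not pass to $\varpi_{j,N}$, whose two factors move
in opposite directions at the same leading relative rate. Nevertheless, the
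conjectured inequality is the first of an infinite family.

\begin{theorem}\label{thm:products}
For every $j\ge1$ and $\varepsilon\in\{0,1\}$ there is a non-zero positive
measure $\mu_{j,\varepsilon}$ on $(-\infty,2j-1]$ such that
\begin{align}\label{eq:stieltjes}
\varpi_{j,N}=\frac{(2j-1+\varepsilon)\pi}{2}
-\int\frac{\mathrm d\mu_{j,\varepsilon}(t)}{N-t},\quad
N\ge2j,\quad N\equiv\varepsilon\pmod 2.
\end{align}
Consequently, with differences taken in $m$,
\begin{align}\label{eq:all-orders}
(-1)^{i-1}\Delta^i\varpi_{j,2m+\varepsilon}>0,\quad i\ge1,\quad m\ge j.
\end{align}
\end{theorem}

The proofs follow in the same order as the statements.

\section{Proofs\label{proofs}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We parametrise all the arches of $y$ by their relative height. Comparing arches
point by point is in the spirit of Makai's first-order argument \cite{Makai}.
The new point is that regularity of order $\ell$ in the index of the arch
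forces regularity of order $\ell+1$.

We begin with some facts about finite real sequences $u=(u_k)$. Write
$u\in\mathcal A_\ell$ if $\Delta^iu\ge0$ for $0\le i\le\ell$, and
$u\in\mathcal B_\ell$ if $\Delta^iu\ge0$ for $1\le i\le\ell$. Thus
$u\in\mathcal B_{\ell+1}$ exactly when $\Delta u\in\mathcal A_\ell$. Both
classes are convex cones, and they are preserved by shifts, truncations, and
integration over a parameter against a positive measure. The Leibniz rule
\begin{align}\label{eq:leibniz}
\Delta^i(uv)_k=\sum_{s=0}^i\binom is\Delta^su_k\,\Delta^{i-s}v_{k+s}
\end{align}
shows that $\mathcal A_\ell$ is closed under products.

We also need a composition rule; see \cite{LN} for related results. If $f$ is
of class $C^\ell$ on an interval containing the terms of $u$, then
\begin{align}\label{eq:composition}
u\in\mathcal B_\ell\ \text{ and }\ f',\ldots,f^{(\ell)}\ge0
\quad\Longrightarrow\quad f(u)\in\mathcal B_\ell.
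\end{align}
There is nothing to prove for $\ell=0$. For $\ell\ge1$, write
\begin{align}\label{eq:chain}
\Delta f(u_k)=\Delta u_k\int_0^1f'\bigl((1-s)u_k+su_{k+1}\bigr)\,\mathrm ds.
\end{align}
The integrand is non-negative and, by induction, belongs to
$\mathcal B_{\ell-1}$. Both factors therefore belong to $\mathcal A_{\ell-1}$,
and \eqref{eq:composition} follows.

We now describe the arches. Put $\nu=\gamma+1$ and
$$
S=\frac{(y')^2}{2}+\frac{q|y|^\nu}{\nu}.
$$
Since $S'=q'|y|^\nu/\nu\le0$ and $S(x_n)>0$, we have $S>0$ on $[x_0,x_n]$.
Hence all the zeros are simple, and $q>0$ at every critical point of $y$. By
\eqref{eq:EF}, every critical point is a strict local maximum of $|y|$, so each
interval $(x_k,x_{k+1})$ contains exactly one. Note that $q$ need not be
positive on the whole of $[x_0,x_n]$.

For $0\le k<n$, let $A_k$ be the maximum of $|y|$ on $[x_k,x_{k+1}]$. There is
a unique increasing homeomorphism $X_k:[-1,1]\to[x_k,x_{k+1}]$ such that
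\begin{align}\label{eq:height}
|y(X_k(\tau))|^\nu=A_k^\nu(1-\tau^2),
\end{align}
and it is continuously differentiable for $0<|\tau|<1$. For such $\tau$,
equations \eqref{eq:EF} and \eqref{eq:height} give
$$
\frac{\mathrm d}{\mathrm d\tau}\,y'(X_k(\tau))^2
=\frac4\nu A_k^\nu\,\tau\,q(X_k(\tau)).
$$
Since $y'(X_k(0))=0$, integration yields
\begin{align}\label{eq:slope}
y'(X_k(\tau))^2=\frac2\nu A_k^\nu\tau^2Q_k(\tau),\qquad
Q_k(\tau)=\int_0^1q(X_k(t\tau))\,2t\,\mathrm dt.
\end{align}
The left-hand side is positive for $\tau\ne0$, and $Q_k(0)=q(X_k(0))>0$. Thus
$Q_k>0$ on $[-1,1]$, and we may define
$$
L_k(\tau)=-\log Q_k(\tau),\qquad
B_k(\tau)=\bigl(A_k^\nu Q_k(\tau)\bigr)^{-1/2}.
$$
Differentiating \eqref{eq:height} and using \eqref{eq:slope}, we obtain
\begin{align}\label{eq:speed}
X_k'(\tau)=\rho(\tau)A_kB_k(\tau),\qquad
\rho(\tau)=\sqrt{2/\nu}\,(1-\tau^2)^{-\gamma/\nu}.
\end{align}
The function $\rho$ is integrable on $(-1,1)$ and does not depend on $k$. The
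continuity of $y'$ at $x_{k+1}$ means that $B_k(1)=B_{k+1}(-1)$. Together with
$2\log B_k=L_k-\nu\log A_k$ and \eqref{eq:slope}, this gives
\begin{align}\label{eq:increments}
\begin{aligned}
\nu\,\Delta\log A_k&=L_{k+1}(-1)-L_k(1),\\[5pt]
2\,\Delta\log B_k(\tau)&=\bigl(L_{k+1}(\tau)-L_{k+1}(-1)\bigr)
+\bigl(L_k(1)-L_k(\tau)\bigr),\\[5pt]
-2\,\Delta\log|y'(x_k)|&=L_k(1)-L_k(-1).
\end{aligned}
\end{align}

From now on all sequences are indexed by $k$. We prove by induction that, for
$0\le\ell\le r$,
\begin{align}\label{eq:induction}
A_kB_k(\tau)\in\mathcal A_\ell,\quad -1\le\tau\le1.
\end{align}
For $\ell=0$ this follows from positivity. Assume \eqref{eq:induction} for some
$\ell<r$. Call a triple $(\sigma,\tau,e)$, with $\sigma,\tau\in[-1,1]$,
\emph{admissible} if either $e=1$, or $e=0$ and $\sigma\le\tau$. For every
admissible triple,
\begin{align}\label{eq:X-increment}
X_{k+e}(\tau)-X_k(\sigma)\in\mathcal A_\ell.
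\end{align}
For $e=0$ this follows by integrating \eqref{eq:speed}. For $e=1$, split the
difference at the point $X_k(1)=X_{k+1}(-1)$ and apply the case $e=0$ twice.
Taking $e=1$ and $\sigma=\tau$, we see that $X_k(\tau)\in\mathcal B_{\ell+1}$.

We claim that, for every admissible triple, we also have
\begin{align}\label{eq:L-increment}
L_{k+e}(\tau)-L_k(\sigma)\in\mathcal A_\ell.
\end{align}
For $s,t\in[0,1]$, put
\begin{align*}
D_k(t)&=X_{k+e}(t\tau)-X_k(t\sigma),\\[5pt]
Y_k(s,t)&=(1-s)X_k(t\sigma)+sX_{k+e}(t\tau),\\[5pt]
R_k(s)&=\int_0^1q(Y_k(s,t))\,2t\,\mathrm dt.
\end{align*}
The triple $(t\sigma,t\tau,e)$ is admissible, so $D_k(t)\in\mathcal A_\ell$.
In particular $D_k(t)\ge0$. As $q$ is non-increasing, it follows that
$R_k(s)\ge R_k(1)=Q_{k+e}(\tau)>0$. Since $R_k(0)=Q_k(\sigma)$, integrating
$-R_k'/R_k$ gives
\begin{align}\label{eq:key}
L_{k+e}(\tau)-L_k(\sigma)=\int_0^1\!\!\int_0^1
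\frac{1}{R_k(s)}\,\bigl(-q'(Y_k(s,t))\bigr)\,D_k(t)\,2t\,\mathrm dt\,\mathrm ds.
\end{align}
Now $Y_k(s,t)\in\mathcal B_\ell$. Because $\ell+1\le r$, the function $-q'$ and
its first $\ell$ derivatives are non-negative, and \eqref{eq:composition} gives
$-q'(Y_k(s,t))\in\mathcal A_\ell$. The same rule, applied to $-q$, gives
$-R_k(s)\in\mathcal B_\ell$. Applying it once more, to the function
$u\mapsto-1/u$ on $(-\infty,0)$, gives $1/R_k(s)\in\mathcal A_\ell$. All three
factors in \eqref{eq:key} thus belong to $\mathcal A_\ell$, which proves
\eqref{eq:L-increment}.

By \eqref{eq:increments} and \eqref{eq:L-increment},
\begin{align}\label{eq:gain}
\log A_k,\quad \log B_k(\tau),\quad -\log|y'(x_k)|\quad
\text{belong to }\mathcal B_{\ell+1}.
\end{align}
Applying \eqref{eq:composition} to the exponential function, we obtain
\eqref{eq:induction} with $\ell+1$ in place of $\ell$. This completes the
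induction.

The case $\ell=r$ of \eqref{eq:induction} gives
\begin{align}\label{eq:gap}
\Delta x_k=\int_{-1}^1\rho(\tau)A_kB_k(\tau)\,\mathrm d\tau\in\mathcal A_r,
\end{align}
which is \eqref{eq:conclusion}. The first two sequences in \eqref{eq:three} are
covered by \eqref{eq:gain} with $\ell=r-1$. By \eqref{eq:height} and
\eqref{eq:speed}, the third equals
\begin{align}\label{eq:area}
\sqrt{2/\nu}\int_{-1}^1W(X_k(\tau))\,A_k^{p+1}B_k(\tau)\,
(1-\tau^2)^{(p-\gamma)/\nu}\,\mathrm d\tau.
\end{align}
Since $p+1>0$, the integral converges, and \eqref{eq:composition} shows that
$W(X_k(\tau))$ and $A_k^{p+1}B_k(\tau)$ belong to $\mathcal A_r$. Hence so does
\eqref{eq:area}.

Suppose finally that $q'<0$ on $(x_0,x_n)$. Write $u\in\mathcal A_\ell^+$ if
$\Delta^iu>0$ for $0\le i\le\ell$. By \eqref{eq:leibniz}, the product of a
member of $\mathcal A_\ell^+$ and a positive member of $\mathcal A_\ell$ lies
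in $\mathcal A_\ell^+$. By \eqref{eq:chain}, therefore,
\begin{align}\label{eq:strict}
\Delta u\in\mathcal A_\ell^+\quad\Longrightarrow\quad
\exp u\in\mathcal A_{\ell+1}^+.
\end{align}
We repeat the induction with $\mathcal A_\ell^+$ in \eqref{eq:induction}. For
the triples $(1,-1,1)$ and $(-1,1,0)$ and for $0<t<1$, we then have
$D_k(t)\in\mathcal A_\ell^+$, while the other two factors in \eqref{eq:key} are
positive. Hence $\Delta\log A_k$ and $-\Delta\log|y'(x_k)|$ belong to
$\mathcal A_\ell^+$. By \eqref{eq:gain} and \eqref{eq:strict},
$A_k^cB_k(\tau)\in\mathcal A_{\ell+1}^+$ for every $c>0$. The choice $c=1$
continues the induction and makes \eqref{eq:gap} strict, and the choice $c=p+1$
does the same for \eqref{eq:area}.
\end{proof}

The converse follows from the behaviour of the zeros at high energy.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:main} shows that (a) implies (b). For the converse, fix
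$x_0\in I$, put $h=E^{-1/2}$, and let $x_0<x_1<\cdots$ be the consecutive zeros
of a non-trivial solution vanishing at $x_0$. It suffices to prove that, as
$h\downarrow0$,
\begin{align}\label{eq:high-energy}
\Delta^{i+1}x_0=\frac{\pi^{i+1}}{2}h^{i+3}\bigl(V^{(i)}(x_0)+o(1)\bigr),
\quad 1\le i\le r.
\end{align}
Define the Pr\"ufer angle by $\tan\theta=y/(hy')$ and $\theta(x_0)=0$. It
satisfies $h\theta'=1-h^2V\sin^2\theta$. On any fixed bounded range of
$\theta\ge0$, and for small $h$, it has an inverse $X(\theta)$, with
$x_k=X(k\pi)$ and
$$
X'(\theta)=h+h^3G(X(\theta),\theta),\qquad
G(x,\theta)=\frac{V(x)\sin^2\theta}{1-h^2V(x)\sin^2\theta}.
$$
In the rest of this proof, $\Delta$ has step $\pi$ in $\theta$, and all
estimates are uniform on bounded ranges of $\theta$. We have $X=x_0+O(h)$ and
$\Delta X=\pi h+O(h^3)$.

We show by induction on $i$ that $\Delta^{i+1}X(\theta)$ is given by the
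right-hand side of \eqref{eq:high-energy}. The previous steps, if any, give
$\Delta^\ell X=O(h^{\ell+2})$ for $2\le\ell\le i$. Let $P$ be the polynomial of
degree at most $i$ such that $P(k\pi h)=X(\theta+k\pi)$ for $0\le k\le i$.
Newton's formula reads
$$
P(s)=\sum_{\ell=0}^i\frac{\Delta^\ell X(\theta)}{\ell!\,(\pi h)^\ell}
\prod_{k=0}^{\ell-1}(s-k\pi h).
$$
On $[0,i\pi h]$ it gives $P=x_0+O(h)$, $P'=1+O(h^2)$, and $P^{(\ell)}=O(h^2)$
for $\ell\ge2$. Since $G$ has period $\pi$ in $\theta$, the mean value theorem
for differences provides $s_*\in[0,i\pi h]$ such that
\begin{align*}
\Delta^i\bigl[G(X(\theta),\theta)\bigr]
&=(\pi h)^i\frac{\partial^i}{\partial s^i}G(P(s),\theta)\Big|_{s=s_*}\\[5pt]
&=(\pi h)^i\bigl(V^{(i)}(x_0)\sin^2\theta+o(1)\bigr).
\end{align*}
Substitution in
$$
\Delta^{i+1}X(\theta)
=h^3\int_\theta^{\theta+\pi}\Delta^i\bigl[G(X(t),t)\bigr]\,\mathrm dt
$$
completes the induction and proves \eqref{eq:high-energy}.
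\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
The differential equations below are those of
\cite[(5.5.2), (5.1.2), and (4.24.2)]{Szego}. In each case we apply the strict
form of Theorem~\ref{thm:main} with $\gamma=1$ and arbitrary $r$.

The function $e^{-x^2/2}H_N(x)$ satisfies \eqref{eq:linear} with $q=2N+1-x^2$.
This proves (i). As a function of $s=\log x$, the product
$x^{\alpha/2}e^{-x/2}L_m^{(\alpha)}(x)$ satisfies \eqref{eq:linear} with
$$
q=\frac{(2m+\alpha+1)x}{2}-\frac{x^2+\alpha^2}{4},\qquad
\frac{\mathrm d^iq}{\mathrm ds^i}=\frac x2\bigl(2m+\alpha+1-2^{i-1}x\bigr).
$$
This proves (ii) for the logarithms, and \eqref{eq:strict} gives it for the
zeros. In the Jacobi case, the coefficient in the variable $\theta$ can be
written as
$$
q=\Bigl(m+\frac{\alpha+\beta+1}{2}\Bigr)^2
-\Bigl(\alpha^2-\frac14\Bigr)\sec^2\Bigl(\theta-\frac\pi2\Bigr)
-\frac{\beta^2-\alpha^2}{4}\sec^2\frac\theta2.
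$$
All derivatives of $\sec^2$ are positive on $(0,\pi/2)$, and (iii) follows.

For $\alpha=\pm1/2$, the Laguerre zeros are the squares of the positive Hermite
zeros \cite[(5.6.1)]{Szego}, so the assertion follows from (i) and
\eqref{eq:leibniz}. For any $\alpha>-1$, let $u_k$ be the square of the $k$th
positive zero of the Bessel function $J_\alpha$. Then
$4mx_{k,m}^{(\alpha)}\to u_k$ as $m\to\infty$, by
\cite[Theorem~8.1.3]{Szego}. It therefore suffices to show that
$\Delta^3u\ge0$ and $\Delta^4u\ge0$ together force $\alpha^2=1/4$.

Put $\eta=4\alpha^2$ and $t_k=(k+\alpha/2-1/4)\pi$. McMahon's expansion
(\cite[Section~15.53]{Watson}, \cite[(10.21.19)]{DLMF}) states that
\begin{align*}
\sqrt{u_k}={}&t_k-\frac{\eta-1}{8t_k}
-\frac{4(\eta-1)(7\eta-31)}{3(8t_k)^3}\\[5pt]
&-\frac{32(\eta-1)(83\eta^2-982\eta+3779)}{15(8t_k)^5}+O(k^{-7}).
\end{align*}
Squaring gives
\begin{align}\label{eq:mcmahon}
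u_k-t_k^2+\frac{\eta-1}{4}
=\frac{(\eta-1)(7-\eta)}{48t_k^2}+\frac{c(\eta)}{t_k^4}+O(k^{-6}),
\qquad c(7)=-\frac{27}{80}.
\end{align}
In particular $\Delta^3u_k\to0$. If $\Delta^3u$ is non-negative and
non-decreasing, it must vanish identically. The left-hand side of
\eqref{eq:mcmahon} is then a polynomial in $k$ that tends to zero, and so it is
zero. The right-hand side allows this only when $\eta=1$.
\end{proof}

For the last theorem we let the degree become complex. Reading off a Pick
property from the boundary arguments of a zero is also the strategy of
\cite{CastilloCBF}, where the zeros are algebraic functions of the
ultraspherical parameter. Here the two factors are transcendental, and they are
continued as zeros of two different solutions.

\begin{proof}[Proof of Theorem~\ref{thm:products}]
For complex $z$ and $E$, consider
\begin{align}\label{eq:weber}
f''+(E-z^2)f=0.
\end{align}
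Let $v(z,E)$ be the even solution with $v(0,E)=1$ if $\varepsilon=0$, and the
odd solution with $v'(0,E)=1$ if $\varepsilon=1$. Let $w(z,E)$ be the solution
such that
\begin{align}\label{eq:recessive}
w(z,E)=e^{-z^2/2}z^{(E-1)/2}\bigl(1+o(1)\bigr),\quad
z\to\infty,\quad |\arg z|\le\frac\pi2.
\end{align}
Both are entire in $(z,E)$. Formula \eqref{eq:recessive} is locally uniform in
$E$, and $w'=-zw(1+o(1))$ in the same sector; see
\cite[Theorem~6.1]{Sibuya}. When $E=2N+1$ and $N\equiv\varepsilon\pmod2$, both
$v$ and $w$ are multiples of $e^{-z^2/2}H_N(z)$.

First let $E$ be real. Sturm comparison with the Hermite functions shows that
$w$ has at least $k$ positive zeros if and only if $E>4k-1$. For such $E$, let
$b_k(E)$ be its $k$th largest zero. Similarly, $v$ has at least $j$ positive
zeros when $E>4j-1$; let $a(E)$ be the $j$th smallest. These functions are real
analytic because the zeros are simple. By Sturm comparison, $a$ is strictly
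decreasing and $b_k$ is strictly increasing. Put $b=b_j$ and $\Pi=ab$. For the
integers $N$ in \eqref{eq:stieltjes},
\begin{align}\label{eq:interpolation}
\varpi_{j,N}=\Pi(2N+1).
\end{align}
The substitution $z=t/\sqrt E$ in \eqref{eq:weber} shows that
$\sqrt E\,a(E)$ tends to the $j$th positive zero of $\cos t$ or $\sin t$ as
$E\to+\infty$. Moreover, $w$ has no zeros in $[\sqrt E,\infty)$, whereas for
fixed $0<\delta<1$ the number of its zeros in $((1-\delta)\sqrt E,\sqrt E)$
tends to infinity. Thus $b(E)/\sqrt E\to1$, and
\begin{align}\label{eq:limit}
\lim_{E\to+\infty}\Pi(E)=\Lambda,\qquad
\Lambda=\frac{(2j-1+\varepsilon)\pi}{2}.
\end{align}

Let $\Omega$ be the complex plane with the odd integers removed, and let $f$ be
$v$ or $w$. We claim that every zero of $f(\,\cdot\,,E)$ can be continued
analytically along every path in $\Omega$. To see this, we first locate the
large zeros. For $\ell$ modulo $4$, the function
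$$
w_\ell(z,E)=w(\mathrm i^{-\ell}z,(-1)^\ell E)
$$
solves \eqref{eq:weber}, decays along the ray $\arg z=\ell\pi/2$, and grows
along the two adjacent coordinate rays. Hence $w_\ell$ and $w_{\ell+1}$ are
independent, and $f$ is a linear combination of them with coefficients entire
in $E$. The harmonic oscillator has only the eigenvalues $1,3,5,\ldots$.
Therefore, for $E\in\Omega$, no non-trivial solution decays along two opposite
coordinate rays. By parity, $v$ is then a multiple of none of the $w_\ell$, and
$w=w_0$ is a multiple of none of $w_1,w_2,w_3$.

It follows that both coefficients are non-zero on $\Omega$, unless $f=w$ and
the quadrant $\ell\pi/2\le\arg z\le(\ell+1)\pi/2$ lies in the right half-plane.
In that exceptional case the quadrant contains no large zeros, by
\eqref{eq:recessive}. In every other case, \eqref{eq:recessive} shows that the
large zeros in the quadrant satisfy
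\begin{align}\label{eq:large-zeros}
e^{z^2}z^{-E}=C(E)\bigl(1+\kappa(z,E)\bigr).
\end{align}
Here $C$ is holomorphic and non-vanishing on $\Omega$, and $\kappa$ is
continuous and tends to zero as $z\to\infty$, locally uniformly in $E$. In
particular $\Rea z^2=O(\log|z|)$, so large zeros do not lie on the coordinate
axes.

Now suppose that a zero $z(t)$ has been continued along a path $E(t)$ in
$\Omega$ for $t<t_0$. If $z(t)$ has a finite limit point as $t\uparrow t_0$,
that point is a simple zero of $f(\,\cdot\,,E(t_0))$, and the
implicit-function theorem continues $z(t)$ through $t_0$. Otherwise
$z(t)\to\infty$, and $z(t)$ eventually stays in one quadrant. With continuous
logarithms, the last of them principal, \eqref{eq:large-zeros} shows that
$$
z^2-E\log z-\log C(E)-\log\bigl(1+\kappa(z,E)\bigr)
$$
is a continuous function of $t$ with values in $2\pi\mathrm i\mathbb Z$. It is
therefore constant, which is incompatible with $z(t)\to\infty$. This proves
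the claim.

By the monodromy theorem, $a$ and all the $b_k$ extend holomorphically to the
upper half-plane $\mathbb H$, and from there across every real point of
$\Omega$. The continuation of $a$ never vanishes. This is clear for
$\varepsilon=0$, and for $\varepsilon=1$ local uniqueness of a simple zero
would otherwise force $a\equiv0$.

Let $E\in\mathbb H$. A non-zero real or purely imaginary zero of $v$ would make
$E$ or $-E$ an eigenvalue of a self-adjoint Dirichlet problem on a bounded
interval. A real zero of $w$ would make $E$ such an eigenvalue on a half-line.
Neither is possible. Since $a'<0<b'$ at some real point, connectedness gives
\begin{align}\label{eq:sectors}
-\frac\pi2<\arg a(E)<0,\qquad 0<\arg b(E)<\pi,\qquad E\in\mathbb H.
\end{align}
Thus $\psi=\arg a+\arg b$ is a bounded harmonic function on $\mathbb H$, with
$\psi<\pi$. Its boundary values are zero on $(4j-1,\infty)$.

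We show that its boundary value is positive at every real $E_0\in\Omega$ with
$E_0<4j-1$. Let $\zeta$ be the boundary value of $b$ at $E_0$, so that
$w(\zeta,E_0)=0$. We have $\zeta\ne0$, since $w(0,E)=0$ only for
$E=3,7,11,\ldots$. Suppose that $\Rea\zeta\ge0$. Along the horizontal half-line
starting at $\zeta$, equation \eqref{eq:weber} with $E=E_0$ gives
$$
\frac{\mathrm d}{\mathrm dt}
\Ima\Bigl(w'(\zeta+t)\overline{w(\zeta+t)}\Bigr)
=2(\Rea\zeta+t)(\Ima\zeta)\,|w(\zeta+t)|^2,
$$
an instance of Hille's Green transform \cite[Chapter~11]{Hille}. The expression
being differentiated vanishes at $t=0$ and as $t\to+\infty$. Hence
$\Ima\zeta=0$. Therefore $\zeta$ is a positive zero of $w$, say
$\zeta=b_k(E_0)$, where $E_0>4k-1$ and so $k<j$. By local uniqueness, the
continuations of $b_j$ and $b_k$ agree near $E_0$, and hence throughout
$\mathbb H$. This is impossible, because they differ for large real $E$.
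Thus $\Rea\zeta<0$. The boundary value of $\arg b$ at $E_0$ exceeds $\pi/2$,
and that of $\psi$ is positive by \eqref{eq:sectors}.

A bounded harmonic function on $\mathbb H$ is the Poisson integral of its
almost-everywhere boundary values. Consequently $0<\psi<\pi$, that is, $\Pi$
maps $\mathbb H$ into $\mathbb H$. In particular $\Pi$ increases on
$(4j-1,\infty)$. By \eqref{eq:limit} and the reflection principle,
$$
g(s)=\Lambda-\Pi(4j-1+2s)
$$
is non-negative and decreasing for $s>0$, is holomorphic on
$\mathbb C\setminus(-\infty,0]$, and has negative imaginary part on
$\mathbb H$. Every such function is a Stieltjes function
\cite[Corollary~7.4]{SSV}: there are a constant $c\ge0$ and a positive measure
$\omega$ such that
$$
g(s)=c+\int_{[0,\infty)}\frac{\mathrm d\omega(t)}{s+t}.
$$
Here $c=0$ by \eqref{eq:limit}, and $\omega\ne0$ because $g$ is not constant.
Take $s=N-2j+1$, and let $\mu_{j,\varepsilon}$ be the image of $\omega$ under
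$t\mapsto2j-1-t$. Then \eqref{eq:interpolation} gives \eqref{eq:stieltjes}.
Finally, for $N=2m+\varepsilon$,
$$
(-1)^{i-1}\Delta^i\varpi_{j,2m+\varepsilon}
=2^i\,i!\int\frac{\mathrm d\mu_{j,\varepsilon}(t)}
{(N-t)(N+2-t)\cdots(N+2i-t)}>0,
$$
which is \eqref{eq:all-orders}.
\end{proof}

\begin{remark}\label{rem:final}
Theorem~\ref{thm:main} applies where the sum-of-squares criterion fails. Take
$q=E-x^4$, with $E>0$ and $x_0=0$, so that \eqref{eq:hypothesis} holds for
every $r$. For independent real solutions $y_1,y_2$ of \eqref{eq:linear}, the
function $F=y_1^2+y_2^2=\sum c_kx^k$ has $c_0>0$ and satisfies
$F'''+4qF'+2q'F=0$. Comparing the coefficients of $x$, $x^3$, and $x^5$ gives
$$
3c_4+Ec_2=0,\qquad 15c_6+2Ec_4=c_0,\qquad 42c_8+3Ec_6=2c_2.
$$
If $c_2,c_4\ge0$, then $c_2=c_4=0$, $c_6>0$, and $c_8<0$. Hence no such $F$ has
all its derivatives non-negative on an interval $[0,x_n]$.

Two cases are not treated here. The $\theta$-zeros of the Legendre polynomials
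lie outside Theorem~\ref{thm:main} for $r\ge2$, since the corresponding $q$ is
strictly convex. Also, Theorem~\ref{thm:products} concerns the Laguerre
parameters $\alpha=\pm1/2$ only, and we do not know for which other $\alpha$
the inequality of \cite{Castillo} extends to all orders.
\end{remark}

\end{document}
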